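\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of a Llarull type theorem]{A short proof of a Llarull type theorem on complete noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
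We give a short proof of G.~Zhu's rigidity theorem for complete manifolds with scalar curvature at least $k(k-1)$ that map properly, with non-zero degree, to $\Sph^k\times\T^m\times\R$. The proof works in every dimension and needs no spin structure. It uses neither conformal blow up nor the nonspin Llarull theorem, which comes out as a corollary. The singular set of each $\mu$-bubble is cut off by the potential that prescribes the later mean curvatures, and the only fact needed about this set is the classical bound on its Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

Llarull \cite{Llarull} showed that a $1$-Lipschitz map of non-zero degree from a closed spin $k$-manifold with scalar curvature at least $k(k-1)$ to the unit sphere $\Sph^k$ is an isometry. The spin hypothesis was removed by Wang-Wang-Xie-Zhu \cite{WWXZ}. Versions for closed manifolds mapping to the product of a sphere and a torus are due to Hao-Shi-Sun \cite{HSS}, Chow \cite{Chow} and Riedler-Tony \cite{RT}, among others, under restrictions on the dimension or spin hypotheses. Hao-Shi-Sun also treated the noncompact target $\Sph^3\times\R$, assuming bounded geometry.

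The purpose of this paper is a new proof of the following theorem of G.~Zhu, which has none of these restrictions. We write $\T^m$ for a flat torus, a point if $m=0$.

\begin{theorem}[{\cite[Theorem 1.3]{GZhu}}]\label{thm:main}
Let $k\ge2$, $m\ge0$ and $n=k+m+1$. Let $(M^n,g)$ be a complete, connected, noncompact, oriented Riemannian manifold with $R_g\ge k(k-1)$, and let
\[
F=(f,\theta,b):M\longrightarrow\Sph^k\times\T^m\times\R
\]
be a smooth proper map of non-zero degree whose component $f$ is $1$-Lipschitz. Then $(M,g)$ is isometric to the Riemannian product $\Sph^k\times(\R^m/\Lambda)\times\R$ for some full lattice $\Lambda\subset\R^m$.
\end{theorem}

The proof also gives the closed case. For $m=0$ this is the nonspin Llarull theorem \cite[Theorem 1.1]{WWXZ}.

\begin{corollary}\label{cor:closed}
Let $k\ge2$, $m\ge0$, and let $N^{k+m}$ be closed, connected and oriented, with $R_N\ge k(k-1)$. If $(f,\theta):N\to\Sph^k\times\T^m$ is smooth of non-zero degree and $f$ is $1$-Lipschitz, then there is an isometry $N\cong\Sph^k\times(\R^m/\Lambda)$ under which $f$ is the first projection.
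\end{corollary}

The proof in \cite{GZhu} removes the flat directions by $\mu$-bubbles and makes the regular part of each bubble complete by the conformal blow up of Bi-Zhu \cite{BZ}. This needs a Poincar\'e inequality on the bubble and the Naber-Valtorta estimates for its singular set, and the old singular sets have to be followed through the later steps. The argument then calls on two theorems of \cite{WWXZ}, whose proofs contain a second singular descent, with capillary hypersurfaces.

None of this is used below. We prove one descent step, Proposition \ref{prop:descent}, and apply it to the flat and the spherical directions alike. Its simplest consequence is the following inequality, in which $\|du\|$ is the sum of the singular values of $du$.

\begin{theorem}\label{thm:euclid}
Let $X^d$, $d\ge1$, be an oriented Riemannian manifold, not necessarily complete, and let $V\in C^\infty(X)$ satisfy $-4\Delta+R_X\ge V$ as quadratic forms on $C_c^\infty(X)$. Let $u:X\to\R^d$ be a smooth map of non-zero degree with $|u|^2-2\|du\|\to+\infty$ at infinity. Then
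\[
V+|u|^2-2\|du\|\le0\quad\text{at some point of }X.
\]
\end{theorem}

Here is the idea. The first component of $u$ prescribes the mean curvature of a $\mu$-bubble, and the other components form the potential on the bubble. After a small perturbation they do not vanish on its singular set. We can therefore make them blow up before that set is reached, without changing their degree. The cost is paid by a Hardy inequality: stability uses only $2|\nabla\varphi|^2$, whereas the operator $-4\Delta+R$ provides $4|\nabla\varphi|^2$. The metric is never changed, and the singular set is discarded in the step that creates it.

For Theorem \ref{thm:main}, we first remove the $m+1$ flat directions in this way. A cone over the remaining $k$-manifold then reduces the problem to Theorem \ref{thm:euclid}. The resulting obstruction, Theorem \ref{thm:obstruction}, has no Lipschitz hypothesis. Hence the metric may be varied freely, and a single first variation gives $\Ric_g=(k-1)f^*g_{\Sph^k}$. The product structure follows quickly from this equation.

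Many ingredients come from earlier work. The descent is that of Schoen-Yau \cite{SY}, with the $\mu$-bubbles of Gromov \cite{Gromov} in the warped form of \cite{CL}; for the role of $-4\Delta+R$ see \cite{Perelman,GromovProduct}. The expression $|u|^2-2\|du\|$ is modeled on the square of a Callias operator with vector valued potential, as in Wang-Xie-Yu \cite{WXY}. Shielding a region by a large potential goes back to Lesourd-Unger-Yau \cite{LUY}. Superharmonic functions with poles on the singular set serve as conformal factors in \cite{HSY,BHHSZ,BW,BZ}; Brendle-Wang \cite{BW} obtain them, as we do, by restriction from the ambient space, and Bi-Zhu \cite{BZ} combine them with generic slicing. Hardy inequalities also enter Bi's recent note \cite{Bi} on the cube inequality. We have not compared that argument with ours in detail, and claim no priority for the use of a Hardy inequality in the descent. The cone and the trace norm are taken from \cite{WWXZ}, and curvature bounds depending pointwise on $df$ from Listing \cite{Listing}. The variation of a Neumann eigenvalue follows \cite{Kazdan,JZhu,WWXZ,GZhu}, and the last step is a shortened form of \cite[Sections 4 and 9]{GZhu}. What we add is the removal of the singular set by the remaining components of the potential, the way the map to the sphere is carried inside that potential, and the form of Theorem \ref{thm:obstruction}.

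Apart from textbook facts, we quote two classical results: the interior regularity of minimizing boundaries (Theorem \ref{thm:regularity}) and the Cheeger-Gromoll splitting theorem.

Section \ref{sec:prelim} defines the data of the descent. Section \ref{sec:bubbles} constructs the $\mu$-bubbles and the Hardy weight, and Section \ref{sec:descent} proves the descent step and Theorem \ref{thm:euclid}. The cone appears in Section \ref{sec:terminal} and the obstruction in Section \ref{sec:obstruction}. Sections \ref{sec:ricci} and \ref{sec:proof} treat the equality case.

\section{Spectral scalar curvature and degree}\label{sec:prelim}

Unless stated otherwise, manifolds are oriented and have no boundary, but they may be disconnected and incomplete. A function tends to $+\infty$ at infinity if its sublevel sets are compact.

\subsection{Spectral lower bounds}
For $V\in C^\infty(X)$ we write $R_X\succeq V$ if
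\[
\int_X\left(4|\nabla\varphi|^2+R_X\varphi^2\right)\ge\int_XV\varphi^2\qquad\text{for all }\varphi\in C_c^\infty(X).
\]
For $\psi\in C^\infty(X)$ put $\cR_X(\psi)=R_X-2\Delta\psi-|\nabla\psi|^2$. Integration by parts gives
\begin{equation}\label{eq:conjugate}
\int_X\left(4|\nabla\varphi|^2+\cR_X(\psi)\varphi^2\right)e^\psi
=\int_X\left(4|\nabla\tilde\varphi|^2+R_X\tilde\varphi^2\right),\qquad\tilde\varphi=e^{\psi/2}\varphi.
\end{equation}
In particular $R_X\succeq\cR_X(\psi)$. The converse holds on compact sets.

\begin{lemma}\label{lem:weight}
If $R_X\succeq V$ and $W\subset X$ is compact, then $\cR_X(\psi)\ge V$ for some smooth function $\psi$ defined near $W$.
\end{lemma}
\begin{proof}
Take a compact smooth domain containing $W$ in its interior. On each component let $w$ be a positive first Dirichlet eigenfunction of $-4\Delta+R_X-V$. The eigenvalue is nonnegative, so $\cR_X(2\log w)=R_X-4\Delta w/w\ge V$.
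\end{proof}

\subsection{Potentials and data}
For a linear map $L$ between Euclidean spaces, let $\|L\|$ be the sum of its singular values. Equivalently, $\|L\|=\max\operatorname{tr}(O^*L)$ over maps $O$ of operator norm at most one. This norm dominates the operator norm, and $\|w\otimes\omega\|=|w||\omega|$. If $L=(L_1,\bar L)$ takes values in $\R\times\R^N$ and $\nu$ is a unit vector, testing with block diagonal $O$ gives
\begin{equation}\label{eq:block}
\|L\|\ge|L_1\nu|+\|\bar L|_{\nu^\perp}\|.
\end{equation}

Let $Y$ be either the unit sphere $\Sph^k\subset\R^{k+1}$ or the point $\R^0$. Let $\dim X=j+\dim Y$ and let $f:X\to Y$ be smooth. A \emph{potential} is a smooth vector valued function
\[
u=(u_1,\dots,u_j,u_Y),\qquad u_Y=\alpha\,(f-p),
\]
where the $u_i$ are real functions, $\alpha$ is a positive smooth function and $p\in Y$. If $Y$ is a point, $u$ is just a map to $\R^j$. When the zero set of $u$ is compact, $\deg u$ denotes the local degree of $(u_1,\dots,u_j,f):X\to\R^j\times Y$ over $(0,p)$. This is the signed number of preimages of a nearby regular value in a precompact neighborhood of the zero set. It is unchanged by homotopies that keep the zeros in a compact set. We call a zero \emph{nondegenerate} if it is a regular point of this map. Put
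\[
\cP(u)=|u|^2-2\|du\|-2|u_Y|.
\]
The last term will absorb a radial derivative in Section \ref{sec:terminal}.

\begin{definition}\label{def:datum}
A \emph{datum over $\R^j\times Y$} is a tuple $(X,f,\sigma;u,V)$, with $X$, $f$, $u$ as above and $\sigma,V\in C^\infty(X)$, such that
\begin{itemize}
\item[(D1)] $R_X\succeq\sigma+V$;
\item[(D2)] $V+\cP(u)>0$ on $X$, and $\cP(u)\to+\infty$ at infinity;
\item[(D3)] $\deg u\ne0$.
\end{itemize}
\end{definition}

Since $|u|^2\ge\cP(u)$, condition (D2) makes $u$ proper. To work on a compact set we use the homogeneous expression
\[
\cP(u,\ell)=|u|^2-2\|\ell\,du-u\otimes d\ell\|-2\ell|u_Y|,
\]
which equals $\ell^2\cP(u/\ell)$ where $\ell>0$.

\begin{lemma}\label{lem:compact}
For every datum there is a smooth function $\ell\le1$ on $X$, positive at the zeros of $u$ and having $0$ as a regular value, such that $K=\{\ell\ge0\}$ is compact and
\[
\ell^2V+\cP(u,\ell)>0\quad\text{on }K.
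\]
\end{lemma}
\begin{proof}
Let $\ell=1-\eps\sqrt{1+|u|^2}$, where $1/\eps$ is a large regular value of $\sqrt{1+|u|^2}$. On $K$ we have $\|\ell\,du-u\otimes d\ell\|\le(\ell+\eps|u|)\|du\|\le\|du\|$, so
\[
\ell^2V+\cP(u,\ell)\ge\ell^2\left(V+\cP(u)\right)+(1-\ell^2)\cP(u).
\]
The right hand side is positive where $\cP(u)>0$. On the compact set $\{\cP(u)\le0\}$ it is positive for small $\eps$, because $\ell\to1$ uniformly there.
\end{proof}

\section{Warped \texorpdfstring{$\mu$}{mu}-bubbles}\label{sec:bubbles}

In this section we fix a datum with $j\ge1$ and $d=\dim X\ge2$, and take $\ell$ and $K$ from Lemma \ref{lem:compact}. Let $W$ be a compact smooth domain containing $K$ in its interior $\mathring W$. By Lemma \ref{lem:weight}, choose $\psi$ near $W$ with $\cR_X(\psi)\ge\sigma+V$.

\subsection{Existence and stability}
For $\eps>0$ put
\[
\ell_\eps=\tfrac12\left(\ell+\sqrt{\ell^2+\eps^2}\right),\qquad h=u_1/\ell_\eps.
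\]
Then $\max\{\ell,0\}<\ell_\eps\le\max\{\ell,0\}+\eps$ and $|d\ell_\eps|\le|d\ell|$, and $h$ is smooth on all of $X$. Let $E=E_\eps$ minimize
\[
\mathcal A(E)=\Per_\psi(E)-\int_Ehe^\psi,\qquad\Per_\psi(E)=\int_{\partial^*E\cap\mathring W}e^\psi,
\]
among all sets of finite perimeter in $\mathring W$, with no boundary condition. A minimizer exists by compactness and lower semicontinuity in $BV$. We need only its interior regularity.

\begin{theorem}[{\cite{Federer,Morgan}, \cite[Theorem 2.2]{ZZ}}]\label{thm:regularity}
Let $\psi$ and $h$ be smooth, and let $E$ minimize $\mathcal A$ in an open Riemannian $d$-manifold $\mathring W$. After changing $E$ by a null set, $E$ is open and $\partial E\cap\mathring W=\Sigma\sqcup Z$. Here $\Sigma$ is a smooth embedded hypersurface with $E$ locally on one side of it, and $Z$ is relatively closed, empty if $d\le7$, and of Hausdorff dimension at most $d-8$ otherwise.
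\end{theorem}

The references treat $\psi=0$, to which one reduces by multiplying the metric by $e^{2\psi/(d-1)}$. See also \cite[Part III]{Maggi}.

\begin{lemma}\label{lem:barrier}
Let $x\in\partial K$. If $u_1(x)>0$, some neighborhood of $x$ is contained in $E_\eps$ for all small $\eps$. If $u_1(x)<0$, some neighborhood of $x$ is disjoint from $E_\eps$ for all small $\eps$.
\end{lemma}
\begin{proof}
Passing to the complement changes the sign of $h$, so assume $u_1(x)>0$. Choose a small geodesic ball $B_r(z)\subset\{\ell<0\}$ with $x$ on its boundary and $\overline{B_{2r}(z)}\subset\mathring W\cap\{u_1>0\}$. For $r<r'<2r$ let $B=B_{r'}(z)$ and $T=\nabla\dist(z,\cdot)^2/(2r')$. Then $|T|\le1$ on $B$, and $T$ is the outer unit normal on $\partial B$. The divergence of $e^\psi T$ is bounded independently of $r'$, while $\inf_Bh\to+\infty$ as $(r',\eps)\to(r,0)$. Fix $r'$ so that $\dv(e^\psi T)<he^\psi$ on $B$ for all small $\eps$. Submodularity of the perimeter and the divergence theorem give
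\[
\Per_\psi(E\cup B)-\Per_\psi(E)\le\Per_\psi(B)-\Per_\psi(E\cap B)\le\int_{B\setminus E}\dv(e^\psi T).
\]
Thus $\mathcal A(E\cup B)<\mathcal A(E)$ unless $B\setminus E$ is null. Hence $x\in B\subset E$.
\end{proof}

Let $\nu$ be the unit normal of $\Sigma$ pointing out of $E$, and orient $\Sigma$ by it. Write $A$ for the second fundamental form and $H=\dv_\Sigma\nu$.

\begin{lemma}\label{lem:stability}
The mean curvature $H$ and the function $V_1=V+h^2+2\partial_\nu h$ are bounded on $\Sigma$, and for $\varphi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{eq:stability}
\int_\Sigma\left(2|\nabla\varphi|^2+\cR_\Sigma(\psi)\varphi^2\right)e^\psi\ge\int_\Sigma(\sigma+V_1)\varphi^2e^\psi.
\end{equation}
\end{lemma}
\begin{proof}
The first variation gives $H+\partial_\nu\psi=h$, and the bounds follow since $W$ is compact. The second variation gives
\[
\int_\Sigma|\nabla\varphi|^2e^\psi\ge\int_\Sigma\left(\Ric(\nu,\nu)+|A|^2-\nabla^2\psi(\nu,\nu)+\partial_\nu h\right)\varphi^2e^\psi.
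\]
By the Gauss equation and $\Delta_X\psi=\Delta_\Sigma\psi+\nabla^2\psi(\nu,\nu)+H\partial_\nu\psi$,
\[
2\left(\Ric(\nu,\nu)+|A|^2-\nabla^2\psi(\nu,\nu)\right)=\cR_X(\psi)-\cR_\Sigma(\psi)+|A|^2+(H+\partial_\nu\psi)^2.
\]
Now use $\cR_X(\psi)\ge\sigma+V$ and drop $|A|^2$.
\end{proof}

\subsection{A Hardy inequality near the singular set}
Fix $\eps$, and let $\Delta_\psi=\Delta_\Sigma+\langle\nabla\psi,\nabla\,\cdot\,\rangle$ on $\Sigma$. For a smooth function $\rho>0$ on $\Sigma$ put $G=-\rho^{-2}\Delta_\psi(\rho^2)$, so that $G+2|\nabla\log\rho|^2=-2\Delta_\psi\rho/\rho$. Expanding $\int_\Sigma\rho^2|\nabla(\varphi/\rho)|^2e^\psi\ge0$ yields
\begin{equation}\label{eq:hardy}
\int_\Sigma2|\nabla\varphi|^2e^\psi\ge\int_\Sigma\left(G+2|\nabla\log\rho|^2\right)\varphi^2e^\psi,\qquad\varphi\in C_c^\infty(\Sigma).
\end{equation}
The next lemma chooses $\rho$, together with a function $\zeta$ that will cut off the singular set.

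\begin{lemma}\label{lem:singular}
Let $U$ be a neighborhood in $X$ of the compact set $Z_0=Z\cap K$, and let $0<\eta<\frac12$. There are smooth functions $\rho>0$ and $\zeta\ge0$ on $\Sigma$ such that
\begin{itemize}
\item[(1)] $G\ge-\eta$ everywhere, and $G\ge1/\eta$ where $\rho\ge2\eta$;
\item[(2)] $\rho\le2\eta$ outside $U$;
\item[(3)] $\zeta\le\eta^2\rho^2$ and $|\nabla\zeta|\le\eta\rho\sqrt\zeta$;
\item[(4)] $\zeta>1$ at all points of $\Sigma$ in some neighborhood of $Z_0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $Z_0$ is empty, take $\rho=\eta$ and $\zeta=0$. Otherwise $d\ge8$ and $\mathcal H^{d-6}(Z_0)=0$.

Choose $\delta>0$ with $2\delta$ smaller than $1$ and than the injectivity radius of $X$ at points of $Z_0$. Let $\beta$ be smooth with $0\le\beta'\le1$, with $\beta(t)=t$ for $t\le\delta$, and constant for $t\ge2\delta$. For $x\in Z_0$ let $s=\beta(\dist_X(x,\cdot))$. Then $s\le1$, $|\nabla s|\le1$, and the Hessian of $s^2/2$ differs from the metric of $X$ by $O(s)$, uniformly in $x$. Since $H$ and $\nabla\psi$ are bounded, $\Delta_\psi(s^2/2)\ge d-1-Cs$ on $\Sigma$. Therefore
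\begin{align*}
-\Delta_\psi s^{4-d}&=(d-4)s^{2-d}\left(\Delta_\psi(s^2/2)-(d-2)|\nabla_\Sigma s|^2\right)\\
&\ge(d-4)s^{2-d}(1-Cs)\ \ge\ \frac2\eta s^{4-d}-C_\eta,
\end{align*}
with $C_\eta$ independent of $x$.

Cover $Z_0$ by finitely many open balls $B_{r_i}(x_i)$ with $x_i\in Z_0$, $r_i<\delta$, and $\sum r_i^{d-6}$ as small as we wish. Let $s_i$ be the function $s$ for $x=x_i$, and put
\[
\zeta=\sum_ir_i^{d-6}s_i^{6-d},\qquad\xi=\sum_ir_i^{d-6}s_i^{4-d},\qquad\rho^2=\eta^2+\frac{d^2}{\eta^2}\,\xi.
\]
These functions are smooth on $\Sigma$, and $\zeta>1$ on each ball, which is (4). We have $\zeta\le\xi$, and $|\nabla\zeta|\le d\sqrt{\zeta\xi}$ by the Cauchy-Schwarz inequality. This gives (3). Outside $U$ the $s_i$ have a positive lower bound independent of the cover, so (2) holds when $\sum r_i^{d-6}$ is small. When this sum is small we also have
\[
-\Delta_\psi(\rho^2)\ge\frac2\eta(\rho^2-\eta^2)-\eta^3,\qquad\text{hence}\qquad G\ge\frac2\eta\Bigl(1-\frac{\eta^2}{\rho^2}\Bigr)-\eta.
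\]
This proves (1).
\end{proof}

\section{Dimension descent}\label{sec:descent}

\subsection{The descent step}
\begin{proposition}\label{prop:descent}
Let $(X,f,\sigma;u,V)$ be a datum over $\R^j\times Y$ with $j\ge1$ and $\dim X\ge2$. Then some embedded hypersurface $X'\subset X$, with the induced metric, carries a datum $(X',f|_{X'},\sigma|_{X'};u',V')$ over $\R^{j-1}\times Y$. Moreover, $X'$ is precompact in $X$, the zeros of $u'$ are nondegenerate, and $\inf_{X'}(V'+\cP(u'))>0$.
\end{proposition}
\begin{proof}
We keep the notation of Section \ref{sec:bubbles}. Write $\cP_\Sigma$ for the expression $\cP$ computed on $\Sigma$. Let $3c>0$ be the minimum of $\ell^2V+\cP(u,\ell)$ on $K$, and put $\bar u=(u_2,\dots,u_j,u_Y)$.

\emph{Step 1: the inequality on the bubble.} We claim that for small $\eps$,
\begin{equation}\label{eq:bubble}
\ell^2V_1+\cP_\Sigma(\bar u,\ell)\ge2c\quad\text{on }\Sigma\cap K.
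\end{equation}
By \eqref{eq:block}, $\cP(u,\ell)\le\cP_\Sigma(\bar u,\ell)+u_1^2+2(\ell\,\partial_\nu u_1-u_1\partial_\nu\ell)$. So the left hand side of \eqref{eq:bubble} is at least $3c-e_\eps$, where
\[
e_\eps=|\ell^2h^2-u_1^2|+2\,|\ell^2dh-\ell\,du_1+u_1d\ell|.
\]
As $\eps\to0$, $e_\eps\to0$ locally uniformly on $\{\ell>0\}$. Since $\ell\le\ell_\eps$ and $|d\ell_\eps|\le|d\ell|$, we also have $e_\eps\le C(|u_1|+\ell)$ on $K$, with $C$ independent of $\eps$. Thus every point of $K$ with $\ell>0$ or $u_1=0$ has a neighborhood in $K$ on which $e_\eps\le c$ for small $\eps$. By Lemma \ref{lem:barrier}, every other point of $K$ has a neighborhood that misses $\Sigma$ for small $\eps$. Compactness of $K$ proves the claim.

\emph{Step 2: the degree.} Let $\Phi=(u_2,\dots,u_j,f)$ and $z_0=(0,p)\in\R^{j-1}\times Y$. Since $u$ has no zero on $\partial K$, the function $u_1$ has none on the compact set $\partial K\cap\Phi^{-1}(z_0)$. By Lemma \ref{lem:barrier} we can fix $\eps$ so that \eqref{eq:bubble} holds and, on a neighborhood $O$ of this set, $u_1\ne0$ and $E$ coincides with $\{u_1>0\}$.

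The set $\Phi(Z)$ is null in the $(d-1)$ dimensional target. By Sard's theorem there are points $z=(y,p')\notin\Phi(Z)$, arbitrarily close to $z_0$, that are regular values of $\Phi$ and of its restrictions to $\partial K$ and $\Sigma$. For such $z$, the set $\Gamma=K\cap\Phi^{-1}(z)$ is a compact oriented $1$-manifold with endpoints in $O$. It misses $Z$ and is transverse to $\Sigma$.

Up to an overall sign, the signed count of the preimages of $z$ in $\Sigma\cap K$ is the number of times $\Gamma$ leaves $E$ minus the number of times it enters. This number depends only on which endpoints of $\Gamma$ lie in $E$. It is therefore the same for $E$ as for $\{u_1>t\}$, where $t$ is a small regular value of $u_1|_\Gamma$. For the latter set it is the signed count of the solutions of $(u_1,\Phi)=(t,z)$ in $K$, namely $\pm\deg u$.

Define
\[
v=\left((u_2,\dots,u_j)-y,\ \alpha\,(f-p')\right).
\]
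Then $v$ has no zero on $Z_0=Z\cap K$. Its zeros on $\Sigma\cap K$ are finitely many and nondegenerate, lie in $\{\ell>0\}$, and have non-zero signed count. As $z\to z_0$ we have $v\to\bar u$ in $C^1(K)$, so we can fix $z$ with
\begin{equation}\label{eq:v}
\ell^2V_1+\cP_\Sigma(v,\ell)\ge c\quad\text{on }\Sigma\cap K.
\end{equation}

\emph{Step 3: removing the singular set.} Choose a neighborhood $U$ of $Z_0$ and $c_0>0$ with $|v|\ge c_0$ on $U$. For small $\eta$ take $\rho$, $\zeta$ from Lemma \ref{lem:singular}, and define on $\Sigma$
\[
\ell'=\ell-\zeta,\qquad v'=(1+\rho)v,\qquad V'=V_1+G+2|\nabla\log\rho|^2.
\]
Adding \eqref{eq:stability} and \eqref{eq:hardy} and applying \eqref{eq:conjugate}, we obtain
\begin{equation}\label{eq:newbound}
R_\Sigma\succeq\sigma+V'.
\end{equation}
The set $K'=\{x\in\Sigma:\ell'(x)\ge0\}$ lies in the compact set $\partial E\cap K$. It stays away from $Z_0$ by Lemma \ref{lem:singular}(4), since $\ell\le1$. Hence $K'$ is a compact subset of $\Sigma$. We claim that for small $\eta$,
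\begin{equation}\label{eq:Q}
Q:=\ell'^2V'+\cP_\Sigma(v',\ell')\ge c/2\quad\text{on }K'.
\end{equation}

Below, $C$ is independent of $\eta$. On $K'$ we have $0\le\ell'\le1$ and $\zeta\le1$, so $\zeta+|\nabla\zeta|\le2\eta\rho$ by Lemma \ref{lem:singular}(3). With \eqref{eq:v} this gives
\[
\ell'^2V_1+\cP_\Sigma(v,\ell')\ge c-C\eta\rho.
\]
The product rule and the inequality $2\ell'|v||\nabla\rho|\le\frac12\rho^2|v|^2+2\ell'^2|\nabla\log\rho|^2$ give
\begin{align*}
\cP_\Sigma(v',\ell')&\ge(1+\rho)\cP_\Sigma(v,\ell')+\rho(1+\rho)|v|^2-2\ell'|v||\nabla\rho|\\
&\ge(1+\rho)\cP_\Sigma(v,\ell')+\tfrac12\rho^2|v|^2-2\ell'^2|\nabla\log\rho|^2.
\end{align*}
The last term cancels against the Hardy term in $\ell'^2V'$. As $|V_1|\le C$, we arrive at
\[
Q\ge(1+\rho)(c-C\eta\rho)+\ell'^2(G-C\rho)+\tfrac12\rho^2|v|^2.
\]
Where $\rho\le2\eta$, we have $G\ge-\eta$, so $Q\ge c-O(\eta)$. Where $\rho>2\eta$, we are in $U$, so $|v|\ge c_0$, and $G-C\rho\ge1/\eta-C\rho\ge-C^2\eta\rho^2$. At such points
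\[
Q\ge c+(c-C\eta)\rho+\left(\tfrac12c_0^2-C\eta-C^2\eta\right)\rho^2.
\]
This proves \eqref{eq:Q}.

\emph{Step 4: the new datum.} Let $X'=\{x\in\Sigma:\ell'(x)>0\}$ and $u'=v'/\ell'$. This is a potential for $f|_{X'}$, with base point $p'$. Condition (D1) is \eqref{eq:newbound}. By \eqref{eq:Q},
\[
V'+\cP(u')\ge\frac{c}{2\ell'^2}\ge\frac c2.
\]
Since $V'$ is bounded on $K'$ and $\ell'\to0$ at infinity in $X'$, (D2) follows. The finitely many zeros of $v$ in $\Sigma\cap K$ lie outside $U$, where $\zeta\le4\eta^4$. For small $\eta$ they all belong to $X'$. Multiplying $v$ by a positive function changes neither their nondegeneracy nor their signs, so (D3) follows from Step 2.
\end{proof}

\subsection{Euclidean targets}
\begin{proof}[Proof of Theorem \ref{thm:euclid}]
A counterexample is a datum over $\R^d$ with $Y$ a point and $\sigma=0$. By Proposition \ref{prop:descent} we may assume $d=1$. Take $\ell$ and $K$ from Lemma \ref{lem:compact}, and $\psi$ near $K$ with $-2\psi''-\psi'^2\ge V$ from Lemma \ref{lem:weight}. Since $\deg u\ne0$, some component of $K$ is an interval at whose endpoints $u$ has opposite signs. Parametrize it by arc length so that $h=u/\ell$ runs from $-\infty$ to $+\infty$. As $\psi'$ is bounded, there is an interior point where $h+\psi'=0$ and $h'+\psi''\ge0$. At that point
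\[
0<V+h^2-2|h'|\le-2\psi''-\psi'^2+h^2-2h'\le0,
\]
which is absurd.
\end{proof}

\section{The terminal obstruction}\label{sec:terminal}

When no flat direction is left, we pass to a cone whose tip is replaced by a long cylinder.

\begin{proposition}\label{prop:terminal}
Let $k\ge2$. There is no datum $(X^k,f,\sigma;u,V)$ over $\R^0\times\Sph^k$ such that the zeros of $u$ are nondegenerate, $\inf_X(V+\cP(u))>0$, and
\[
\sigma=(\tau-1)^2+k-1
\]
for a bounded smooth function $\tau\ge\|df\|$.
\end{proposition}
\begin{proof}
Suppose there is one. Here $u=\alpha(f-p)$ and $\cP(u)=|u|^2-2\|du\|-2|u|$. Choose $\eps>0$ with $2\eps(1+\sup\tau)<\inf(V+\cP(u))$. For large $T$ there are smooth functions $\chi,a_+,a_-\ge0$ of $t\in\R$ with the following properties:
\begin{itemize}
\item $\chi=0$ for $t\le-T$, $\chi=1$ for $t\ge0$, and $0\le\chi'\le\eps$;
\item $a_+=0$ for $t\le0$, and $a_+=e^{2t-1/t}$ for $t>0$, so that $a_+'\ge a_+$;
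\item $a_-=0$ for $t\ge-T$, $|a_-'|\le\eps$, and $a_-\to+\infty$ as $t\to-\infty$.
\end{itemize}
Let $r(t)$ solve $r'=\chi r$, $r(0)=1$. On $\widehat X=\R\times X$ consider
\[
\hat g=r^2(dt^2+g_X),\qquad v=a_+f-a_-p+u,\qquad\hat u=v/r:\widehat X\to\R^{k+1}.
\]
We show that $\hat u$ contradicts Theorem \ref{thm:euclid}.

\emph{Step 1: the curvature.} We have $r^2R_{\hat g}=R_X-2k\chi'-k(k-1)\chi^2$. For $\hat\varphi\in C_c^\infty(\widehat X)$ put $\varphi=r^{(k-1)/2}\hat\varphi$. Integrating by parts in $t$,
\begin{multline*}
\int\left(4|\nabla\hat\varphi|_{\hat g}^2+R_{\hat g}\hat\varphi^2\right)d\mu_{\hat g}\\
=\int\left(4\varphi_t^2+4|\nabla_X\varphi|^2+\left(R_X-2\chi'-(k-1)\chi^2\right)\varphi^2\right)dt\,d\mu_X.
\end{multline*}
For any smooth function $y$ on $\widehat X$, expanding $\int(2\varphi_t+y\varphi)^2dt\ge0$ gives $\int4\varphi_t^2\,dt\ge\int(2y_t-y^2)\varphi^2dt$. Take $y=a_+-\chi(\tau-1)$, and apply (D1) on each slice $\{t\}\times X$. Since $\chi a_+=a_+$, we obtain $R_{\hat g}\succeq\widehat V$, where
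\begin{equation}\label{eq:hatV}
r^2\widehat V=V+(1-\chi^2)\sigma-2\chi'\tau+2a_+'-a_+^2+2a_+(\tau-1).
\end{equation}

\emph{Step 2: the potential.} We have $a_+a_-=0$, and both $f$ and $-p$ have nonnegative inner product with $f-p$. Hence $|v|^2\ge a_+^2+a_-^2+|u|^2$. Also
\[
r\,d\hat u=a_+df+du+\left((a_+'-a_+)f-a_-'p-\chi u\right)\otimes dt.
\]
Writing $\widehat{\cP}=|\hat u|^2-2\|d\hat u\|_{\hat g}$, we conclude that
\begin{equation}\label{eq:hatP}
r^2\widehat{\cP}\ge\cP(u)+a_+^2+a_-^2-2a_+(\tau-1)-2a_+'-2\eps.
\end{equation}
Adding \eqref{eq:hatV} and \eqref{eq:hatP} gives
\[
r^2(\widehat V+\widehat{\cP})\ge V+\cP(u)-2\eps(1+\tau)>0.
\]
Moreover \eqref{eq:hatP} shows that $\widehat{\cP}\to+\infty$ at infinity. Indeed, $\cP(u)$ is bounded below and tends to $+\infty$ at infinity in $X$. As $t\to+\infty$ the term $a_+^2\sim e^{4t}$ dominates, while $r^2=e^{2t}$. As $t\to-\infty$, $r$ is constant and $a_-\to+\infty$.

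\emph{Step 3: the degree.} The proper maps $\hat u$ and $v$ differ by a positive factor, so they have the same degree. The equation $v=p$ reads $(a_++\alpha)f=(a_-+\alpha+1)p$. It holds exactly when $f=p$ and $t$ is the unique solution of $a_+=1$. At these points $dv=a_+'\,p\otimes dt+(1+\alpha)df$. Hence $\deg\hat u=\pm\deg u\ne0$, and Theorem \ref{thm:euclid} is violated.
\end{proof}

\section{An obstruction on noncompact manifolds}\label{sec:obstruction}

For a metric $g$ on $M$ and a smooth map $f:M\to\Sph^k$, let $|df|_g^2=\operatorname{tr}_gf^*g_{\Sph^k}$ and put
\[
\tau_g=\tfrac12\left(k+|df|_g^2\right),\qquad\sigma_g=(\tau_g-1)^2+k-1.
\]
Since $df$ has rank at most $k$, we have $\tau_g\ge\|df\|$. No Lipschitz condition is imposed in the next theorem.

\begin{theorem}\label{thm:obstruction}
Let $k\ge2$, $m\ge0$, let $(M^{k+m+1},g)$ be complete and connected, and let $F=(f,\theta,b):M\to\Sph^k\times\T^m\times\R$ be smooth, proper and of non-zero degree. Then there is no smooth function $V\ge0$, positive on $b^{-1}(0)$, with $R_g\succeq\sigma_g+V$.
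\end{theorem}
\begin{proof}
Suppose that $V$ exists.

\emph{Step 1: the real direction.} The function $b$ is proper and surjective. The signed distance $s_0=\operatorname{sgn}(b)\dist(\cdot,b^{-1}(0))$ is $1$-Lipschitz, and it is proper because $g$ is complete. Choose $\delta>0$ with $V>0$ on $\{|s_0|\le3\delta\}$. Smoothing $s_0$ as in \cite{GW} gives a smooth function $s$ with $|s-s_0|<\delta$ and $|ds|\le2$. Let $\beta$ be a smooth odd function that vanishes near $0$ and equals $1$ on $[2\delta,\infty)$. On the precompact set $M_L=\{|s|<L\}$ define
\[
u_1=\frac{8\beta(s)}{L-|s|}.
\]
Where $|s|\ge2\delta$, the function $u_1$ has the sign of $b$, and $u_1^2-2|du_1|\ge u_1^2/2\ge32/L^2$. On $\{|s|\le2\delta\}$, $V$ has a positive lower bound and $|du_1|=O(1/L)$. So for a fixed large $L$, the function $V+u_1^2-2|du_1|$ has positive infimum on $M_L$, and $u_1^2-2|du_1|\to+\infty$ at infinity in $M_L$.

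\emph{Step 2: the first datum.} Let $\pi:\R^m\to\T^m$ be the universal covering, and let
\[
X=\{(x,y)\in M_L\times\R^m:\theta(x)=\pi(y)\}.
\]
This is a covering of $M_L$, to which we lift the metric and all functions. By Lemma \ref{lem:weight} there is $\psi$ on $M_L$ with $\cR_M(\psi)\ge\sigma_g+V$. This pointwise inequality lifts, so $R_X\succeq\sigma_g+V$ by \eqref{eq:conjugate}. Fix $p\in\Sph^k$ and put
\[
u=\left(u_1,\ \eps y,\ \eps(f-p)\right).
\]
Since $d\theta$ and $df$ are bounded on $M_L$,
\[
\cP(u)\ge u_1^2-2|du_1|+\eps^2|y|^2-C\eps.
\]
Thus (D2) holds for small $\eps$. During the linear homotopy from $u_1$ to $b$, the zeros stay in the compact set $\{|s|\le2\delta,\ y=0\}$. Hence $\deg u$ is the local degree of $(b,\eps y,f)$ over $(0,0,p)$, which is $\pm\deg F\ne0$. So $(X,f,\sigma_g;u,V)$ is a datum over $\R^{m+1}\times\Sph^k$.

\emph{Step 3: conclusion.} Apply Proposition \ref{prop:descent} $m+1$ times. We obtain a datum over $\R^0\times\Sph^k$ on a $k$ dimensional submanifold of $X$. The restriction $\tau$ of $\tau_g$ to this submanifold is bounded, and it dominates the trace norm of the restricted differential of $f$. This contradicts Proposition \ref{prop:terminal}.
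\end{proof}

\section{Scalar curvature equality and the Ricci tensor}\label{sec:ricci}

\begin{proposition}\label{prop:ricci}
In the setting of Theorem \ref{thm:main}, $f$ is a Riemannian submersion and
\[
\Ric_g=(k-1)f^*g_{\Sph^k}.
\]
\end{proposition}
\begin{proof}
Since $f$ is $1$-Lipschitz, $1\le\tau_g\le k$. Hence $\sigma_g\le k(k-1)\le R_g$.

Let $B$ be a compactly supported symmetric $2$-tensor. For small $|t|$ the metric $g_t=g+tB$ is complete. Put $U_t=R_{g_t}-\sigma_{g_t}$. Let $D$ be a compact connected smooth domain whose interior contains $b^{-1}(0)$ and the support of $B$, and let $\mu(t)$ be the first Neumann eigenvalue of $-4\Delta_{g_t}+U_t$ on $D$. Outside $D$ we have $U_t=U_0\ge0$, so
\[
\int_M\left(4|\nabla\varphi|_{g_t}^2+U_t\varphi^2\right)d\mu_{g_t}\ge\mu(t)\int_D\varphi^2\,d\mu_{g_t},\qquad\varphi\in C_c^\infty(M).
\]
If $\mu(t)>0$, then $\mu(t)$ times a cutoff function, supported in $D$ and equal to one on $b^{-1}(0)$, would contradict Theorem \ref{thm:obstruction} for $g_t$. Therefore $\mu(t)\le0$ for all small $|t|$.

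Since $U_0\ge0$ and $\mu(0)\le0$, the first eigenfunction at $t=0$ is constant, $\mu(0)=0$, and $U_0=0$ on $D$. As $D$ may be arbitrarily large, $R_g=\sigma_g=k(k-1)$ and $\tau_g=k$ on $M$. Thus $|df|^2=k$, and the $1$-Lipschitz map $f$ is a Riemannian submersion.

The simple eigenvalue $\mu(t)$ is differentiable and has a maximum at $t=0$. At $t=0$ we have $\dot R=\dv\dv B-\Delta\operatorname{tr}B-\langle\Ric_g,B\rangle$ by \cite[Theorem 1.174]{Besse}, and $\dot\sigma=2(k-1)\dot\tau=-(k-1)\langle f^*g_{\Sph^k},B\rangle$. Consequently
\[
0=\mu'(0)\operatorname{Vol}_g(D)=\int_D\dot U\,d\mu_g=\int_D\left\langle(k-1)f^*g_{\Sph^k}-\Ric_g,\,B\right\rangle d\mu_g.
\]
Since $B$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ricci}, $\Ric_g\ge0$, and $\ker\Ric_g=\ker df$ has rank $m+1$.

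\emph{Step 1: parallel vector fields.} The compact set $b^{-1}(0)$ separates the unbounded sets $\{b>0\}$ and $\{b<0\}$, so $M$ has at least two ends. By the Cheeger-Gromoll theorem \cite{CG}, a complete connected manifold with nonnegative Ricci curvature and at least two ends is a Riemannian product $N\times\R$ with $N$ closed and connected.

Let $\omega$ be a closed $1$-form on $\Sph^k\times\T^m\times\R$ that is not exact. By Poincar\'e duality there is a closed compactly supported form $\gamma$ with $\int\omega\wedge\gamma\ne0$. Then $\int_MF^*\omega\wedge F^*\gamma=\deg F\int\omega\wedge\gamma\ne0$, so $F^*\omega$ is not exact. Hence $b_1(N)=b_1(M)\ge m$. Harmonic $1$-forms on $N$ are parallel by the Bochner formula, so $N$ has orthonormal parallel vector fields $e_1,\dots,e_m$. These fields and the direction of the factor $\R$ lie in $\ker\Ric_g$, and therefore span $\ker df$. Thus $f$ is a Riemannian submersion $N\to\Sph^k$ whose vertical distribution is spanned by the $e_i$.

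\emph{Step 2: the product.} The horizontal distribution is parallel, so it is integrable with complete totally geodesic leaves. On a leaf $P$, the map $f$ is a local isometry, hence a covering of $\Sph^k$. Since $k\ge2$, $f|_P$ is an isometry.

The flows of the $e_i$ define an isometric action $y\mapsto\phi_y$ of $\R^m$ on $N$, which preserves $f$ and permutes the leaves. The map
\[
P\times\R^m\longrightarrow N,\qquad(x,y)\longmapsto\phi_y(x),
\]
is a local isometry from a complete manifold, hence a Riemannian covering. Suppose $\phi_y(x)=\phi_{y'}(x')$. Applying $f$ gives $x=x'$. Then $\phi_{y-y'}$ fixes $x$, so it maps $P$ to itself, and it is the identity on $P$ because it preserves $f$. It follows that $N$ is isometric to $P\times(\R^m/\Lambda)$, where $\Lambda=\{y:\phi_y|_P=\mathrm{id}\}$. The group $\Lambda$ is discrete because the map is a covering, and of full rank because $N$ is compact. Identifying $P$ with $\Sph^k$ by $f$ completes the proof, and shows that $f$ is the projection to the first factor.
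\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The manifold $M=N\times\R$ and the map $F(x,t)=(f(x),\theta(x),t)$ satisfy the hypotheses of Theorem \ref{thm:main}. Run the preceding proof with this splitting of $M$.
\end{proof}

\end{document}
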